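\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\labelenumi{(\arabic{enumi})}

\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Gal}{\mathrm{Gal}'}
\newcommand{\gH}{\mathfrak H}

\begin{document}

\title[Freeness for differential Galois groups]{On the ring of functions of a differential Galois group over a discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

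\begin{abstract}
Hai and dos Santos proved that the full differential Galois group of a $\cd$-module on a smooth and proper scheme over a complete discrete valuation ring has a ring of functions which is free over the base. We give a short proof of this theorem. It applies Grothendieck's existence theorem to a filtration of the regular representation, and requires no structure theory of group schemes. The same filtration then gives direct proofs of their criterion of prudence and of their theorem on the ubiquity of Neron blowups of formal subgroups.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with \emph{affine flat group schemes} over a complete discrete valuation ring $R$, and above all with those coming from \emph{differential Galois theory}. To a $\cd$-module $\ce$ on a smooth pointed $R$-scheme $X$, Duong, Hai and dos Santos \cite[Section 7]{DHdS} attach a flat group scheme $\Gal(\ce)$. Its generic fibre is of finite type, but $\Gal(\ce)$ itself need not be, and its ring of functions may contain non-zero elements divisible by every power of the uniformizer $\pi$. The equation $y'=\pi y$ on the affine line is an example \cite[Example 7.11]{DHdS}. Hai and dos Santos \cite{HdS} raised and answered the two questions below, for which we keep their labels.

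\vspace{.2cm}
\noindent(\textbf{PR}) When is the ring of functions of a flat group scheme a projective $R$-module?
\vspace{.2cm}

Their general answer is a condition on representations, called prudence \cite[Theorem 6.11]{HdS}. It leads to the principal result of \cite{HdS}, which is our main concern: \emph{if $X$ is proper, then $R[\Gal(\ce)]$ is a free $R$-module} \cite[Theorem 6.20]{HdS}. This is Theorem \ref{free} below.

The original proof has several stages. One shows that the ideal $\bigcap_n\pi^nR[G]$ defines a subgroup scheme, transfers this subgroup to a model of finite type, blows it up, and realizes it as the stabilizer of a line. It follows that the ideal vanishes when $G$ is prudent, and a theorem of Kaplansky \cite{Ka} then gives freeness. Prudence of $\Gal(\ce)$ is obtained separately, by algebraizing Taylor isomorphisms and controlling associated points \cite[Proposition 5.3, Lemma 5.4]{HdS}. The later work \cite[Section 6]{HdS2} also reaches freeness through prudence, and we know of no other route.

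The proof given here uses none of these stages. Let $V$ be a finitely generated subrepresentation of $R[G]$. The subrepresentations $V\cap\pi^nR[G]$ become stationary modulo each power of $\pi$. On a proper scheme, the existence theorem provides a subrepresentation which is their limit. The counit kills this limit, which is therefore zero. This bounds the denominators in the saturation of $V$, and freeness follows at once.

The idea of appealing to the existence theorem is that of \cite{HdS}. Finiteness of saturations is the ``special local finiteness'' of Duong and Hai, who related it to projectivity \cite[Proposition 3.1.5]{DH}, and its link with intersections of subrepresentations is in \cite[Proposition 6.19]{HdS}. The stabilization argument is the one behind Chevalley's lemma on complete local rings \cite{Ch}. Our contribution is to apply it inside the regular representation, where the counit finishes the proof.

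\vspace{.2cm}
\noindent(\textbf{UB}) Is a flat group scheme with generic fibre of finite type the Neron blowup of a formal subgroup in a group scheme of finite type?
\vspace{.2cm}

The answer is affirmative in residue characteristic zero \cite[Theorem 3.1, Corollary 3.3]{HdS}. The original argument runs along an infinite tower of Neron blowups; in Theorem \ref{ubiquity} the filtration above takes the place of the tower.

The paper is arranged as follows. Section \ref{prelim} states the known facts on which we rely. Section \ref{freeness} contains the whole proof of the main theorem. Sections \ref{prudence} and \ref{blowups}, on which that proof does not depend, treat prudence and Question (\textbf{UB}). No result of \cite{HdS} is used in any proof. We do not revisit the examples and the Riemann--Hilbert correspondence of \cite[Sections 4 and 5]{HdS}.

\subsection*{Notations and conventions}
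\begin{enumerate}
\item $R$ is a complete discrete valuation ring, with uniformizer $\pi$, field of fractions $K$ and residue field $k$. Characteristics are arbitrary unless we say otherwise.
\item Group schemes are affine. We write $R[G]$, $K[G]$ and $k[G]$ for the rings of functions of $G$ and of its fibres $G_K$ and $G_k$, and $\Delta$ and $\ep$ for the comultiplication and the counit.
\item A representation of $G$ is a right $R[G]$-comodule, with coaction $\rho$. It is \textbf{finite} if it is finitely generated over $R$. The ring $R[G]$ is a representation by means of $\Delta$.
\item The \textbf{saturation} of a submodule $V$ of a torsion-free $R$-module $M$ is $V^\sat=\{a\in M:\pi^sa\in V\text{ for some }s\}$.
\end{enumerate}

\section{Preliminary material}\label{prelim}

\subsection{Representations}\label{reps}
Let $G$ be a flat group scheme over $R$ and put $A=R[G]$. By flatness, sums and finite intersections of subrepresentations are subrepresentations. Every finite subset of a representation lies in a finite subrepresentation \cite[1.5]{Se}. If $W\subset A$ is a subrepresentation, then $\Delta W\subset W\ot A$, and the identity $w=(\ep\ot\id)\Delta w$ shows that each $w\in W$ is a matrix coefficient of $W$. The same identity gives
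\begin{equation}\label{counit}
\ep(W)=0\quad\Longrightarrow\quad W=0.
\end{equation}

\subsection{Differential Galois groups}\label{galois}
Let $X$ be a smooth $R$-scheme with geometrically connected fibres, let $\xi\in X(R)$, and let $\cd$ be the sheaf of $R$-linear differential operators on $X$. All our $\cd$-modules and $\cd$-submodules are coherent over $\co_X$. Given a $\cd$-module $\ce$ which is locally free over $\co_X$, let $\langle\ce\rangle_\ot$ be the category of subquotients of finite direct sums of modules $\ce^{\ot a}\ot\ce^{\vee\ot b}$. The full differential Galois group $G=\Gal(\ce)$ is \emph{defined} by Tannakian duality: it is the flat group scheme for which $\xi^*$ is an $R$-linear tensor equivalence from $\langle\ce\rangle_\ot$ to the category of finite representations of $G$ \cite[Section 7]{DHdS}. We need two consequences of the definition.
\begin{enumerate}
\item[(i)] If $\cv\in\langle\ce\rangle_\ot$ and $V=\xi^*\cv$, then $\xi^*$ is a bijection from the $\cd$-submodules of $\cv$ to the subrepresentations of $V$. It respects inclusions and sums, and sends $\pi^m\cv$ to $\pi^mV$.
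\item[(ii)] The space $K[G]$ has countable dimension. Indeed, for a finite subrepresentation $V\subset R[G]$, the representation $V\ot K$ is a subquotient of a sum of tensor products of copies of $\xi^*\ce\ot K$ and of its dual. So the matrix coefficients of these two representations generate the $K$-algebra $K[G]$.
\end{enumerate}

\subsection{Grothendieck's existence theorem}\label{gfga}
Let $X$ be proper over $R$. Consider the systems $(\cq_m)_{m\ge1}$ of coherent $\co_X/\pi^m\co_X$-modules endowed with isomorphisms $\cq_{m+1}/\pi^m\cq_{m+1}\simeq\cq_m$. The theorem says that $\cq\mapsto(\cq/\pi^m\cq)_m$ is an equivalence from coherent $\co_X$-modules to such systems; see \cite[5.1.4]{EGA} or \cite[Theorem 8.4.2]{Il}.

\section{Freeness of the ring of a differential Galois group}\label{freeness}

\begin{thm}\label{free}
Let $X$ be a smooth and proper $R$-scheme with geometrically connected fibres and a point $\xi\in X(R)$. Let $\ce$ be a $\cd$-module on $X$ which is locally free over $\co_X$. Then $R[\Gal(\ce)]$ is a free $R$-module.
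\end{thm}

The proof rests on two lemmas, one for each side of the Tannakian equivalence.

\begin{lem}\label{chain}
Let $G$ be a flat group scheme over $R$ and $V$ a finite subrepresentation of $A=R[G]$. For each $m\ge1$, the subrepresentations
\[
(V\cap\pi^nA)+\pi^mV
\]
are independent of $n$ for large $n$. Their common value $W_m$ has the following properties.
\begin{enumerate}
\item[(a)] $W_m=W_{m+1}+\pi^mV$ and $W_m\subset\pi^mA$.
\item[(b)] A subrepresentation contained in every $W_m$ is zero.
\item[(c)] If $W_1=\pi V$, then the saturation $V^\sat\subset A$ is finitely generated over $R$.
\end{enumerate}
\end{lem}

\begin{proof}
These subrepresentations decrease with $n$ and contain $\pi^mV$. They become stationary because $V/\pi^mV$ has finite length.

(a) Compute $W_m$ and $W_{m+1}$ with the same large $n\ge m$.

(b) By (a), such a subrepresentation $W$ satisfies $\ep(W)\subset\bigcap_m\pi^mR=0$. Apply \eqref{counit}.

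(c) The hypothesis gives $n\ge1$ such that $V\cap\pi^nA\subset\pi V$. Let $a\in V^\sat$, and let $s\ge0$ be least such that $\pi^sa\in V$. If $s\ge n$, then $\pi^sa\in\pi V$, so that $\pi^{s-1}a\in V$, a contradiction. Hence multiplication by $\pi^n$ embeds $V^\sat$ in $V$.
\end{proof}

\begin{lem}\label{limit}
Let $X$ be smooth and proper over $R$. Let $\cv$ be a $\cd$-module, and let $\cw_1,\cw_2,\ldots$ be $\cd$-submodules such that $\cw_m=\cw_{m+1}+\pi^m\cv$ for all $m$. Then there is a $\cd$-submodule $\cw\subset\cv$ such that $\cw+\pi^m\cv=\cw_m$ for all $m$.
\end{lem}

\begin{proof}
The sheaves $\cv/\cw_m$ form a system as in Section \ref{gfga}. So there is a morphism of coherent sheaves $\varphi:\cv\to\cq$ whose reduction modulo $\pi^m$ is the projection $\cv/\pi^m\cv\to\cv/\cw_m$, for every $m$. The cokernel of $\varphi$ vanishes, as all its reductions do. Therefore $\cf=\mathrm{Ker}\,\varphi$ satisfies $\cf+\pi^m\cv=\cw_m$.

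Let $\cw=\cd\cdot\cf\subset\cv$. Locally, $\cw$ is the image of an $\co_X$-linear map $\cd^{\oplus s}\to\cv$ defined by generators of $\cf$. It is thus a quasi-coherent subsheaf of $\cv$, and so is coherent. As $\cw_m$ is stable under $\cd$, we have $\cf\subset\cw\subset\cw_m$, whence $\cw+\pi^m\cv=\cw_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $A=R[\Gal(\ce)]$. Let $V\subset A$ be a finite subrepresentation and let $(W_m)$ be as in Lemma \ref{chain}. By Section \ref{galois}(i), Lemma \ref{chain}(a) and Lemma \ref{limit}, there is a subrepresentation $W\subset V$ such that $W+\pi^mV=W_m$ for all $m$. By Lemma \ref{chain}(b), $W=0$. Thus $W_1=\pi V$, and $V^\sat$ is finitely generated by Lemma \ref{chain}(c).

Since $A\ot K$ has countable dimension, there are finite subrepresentations $0=V_0\subset V_1\subset\cdots$ of $A$ whose union spans $A\ot K$. Then $A=\bigcup_iV_i^\sat$. Each quotient $V_{i+1}^\sat/V_i^\sat$ is finitely generated and torsion-free, hence free. Lifting bases of these quotients, we obtain a basis of $A$.
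\end{proof}

\section{Prudence and saturation}\label{prudence}

Prudence was not needed above, but Lemma \ref{chain} accounts for it as well. Here $G$ is any flat group scheme over $R$, and $A=R[G]$.

\begin{dfn}[{\cite[Definition 6.7]{HdS}}]
The group scheme $G$ is \emph{prudent} if the following holds for every finite representation $V$ which is free over $R$, and every $v\in V$: if $Rv+\pi^mV$ is a subrepresentation for all $m$, then so is $Rv$.
\end{dfn}

The next statement comprises \cite[Theorem 6.11]{HdS} and the equivalence of the first three conditions in \cite[Proposition 6.19]{HdS}. As in that paper, we pass from submodules to lines by Chevalley's device of exterior powers.

\begin{thm}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $G$ is prudent.
\item Every finite subrepresentation of $A$ has a finitely generated saturation.
\item $\bigcap_n\pi^nA=0$.
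\end{enumerate}
If $K[G]$ has countable dimension, they hold if and only if $A$ is free over $R$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Let $V\subset A$ be a finite subrepresentation, let $(W_m)$ be as in Lemma \ref{chain}, and put $W=\bigcap_mW_m$. By Lemma \ref{chain}(a), any $w_m\in W_m$ is the first term of a sequence $w_j\in W_j$, $j\ge m$, with $w_{j+1}\equiv w_j$ modulo $\pi^jV$. As $V$ is complete, this sequence has a limit, which lies in $W$. Hence $W+\pi^mV=W_m$. By parts (b) and (c) of the lemma, it is enough to show that $W$ is a subrepresentation.

From $V\cap\bigcap_n\pi^nA\subset W_m\subset\pi^mA$ we get $W=V\cap\bigcap_n\pi^nA$, so $W$ is saturated in $V$. We may suppose $W\ne0$. Take a basis $v_1,\ldots,v_s$ of $V$ such that $v_1,\ldots,v_r$ is a basis of $W$. Write $\rho(v_j)=\sum_iv_i\ot a_{ij}$, and regard $g=(a_{ij})$ as an automorphism of the $A$-module $V\ot A$. Since $W+\pi^mV$ is a subrepresentation, $a_{ij}\in\pi^mA$ whenever $j\le r<i$. So for $\omega=v_1\wedge\cdots\wedge v_r$ we have
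\[
g\omega\equiv\delta\omega\pmod{\pi^m},\qquad\delta=\det(a_{ij})_{i,j\le r}.
\]
Thus $R\omega+\pi^m\bigwedge^rV$ is a subrepresentation for all $m$, and prudence gives $g\omega=\delta\omega$. Here $\delta$ is a unit, since $g\omega$ belongs to a basis. For $j\le r$ we obtain $\delta\,(gv_j\wedge\omega)=g(v_j\wedge\omega)=0$, so that $a_{ij}=0$ for $i>r$. This says that $W$ is a subrepresentation.

(2) $\Rightarrow$ (3). Let $a\in\bigcap_n\pi^nA$, and let $V$ be a finite subrepresentation containing $a$. Then $a\in\bigcap_n\pi^nV^\sat=0$.

(3) $\Rightarrow$ (1). Let $v\in V$ be such that $Rv+\pi^mV$ is a subrepresentation for all $m$. Choose a basis $(v_i)$ of $V$ with $v=cv_1$, $c\in R$, and write $\rho(v_1)=\sum_iv_i\ot a_i$. For $i>1$ we have $ca_i\in\bigcap_m\pi^mA=0$. Hence $\rho(v)=v\ot a_1$.

Finally, a free module satisfies (3). In countable dimension, (2) implies freeness by the last paragraph of the proof of Theorem \ref{free}.
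\end{proof}

\section{Neron blowups of formal subgroups}\label{blowups}

Let $H$ be a flat group scheme of finite type over $R$, and let $\gH$ be a flat closed formal subgroup of its $\pi$-adic completion $\widehat H$. Write $J_m\subset R[H]$ for the ideal of $\gH\ot R/(\pi^m)$. The blowup $\cn^\infty_\gH(H)$ is the spectrum of the $R[H]$-subalgebra of $K[H]$ generated by all the $\pi^{-m}J_m$ \cite[Section 5]{DHdS}.

\begin{thm}\label{ubiquity}
Let $G$ be a flat group scheme over $R$ such that $G_K$ is of finite type.
\begin{enumerate}
\item Let $G\to H$ be a morphism to a flat group scheme of finite type, which is an isomorphism on generic fibres and a closed immersion on special fibres. Then it identifies $\widehat G$ with a flat closed formal subgroup $\gH$ of $\widehat H$, and $G$ with $\cn^\infty_\gH(H)$.
\item If $k$ has characteristic zero, then $G_k$ is of finite type, and a morphism as in (1) exists.
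\end{enumerate}
\end{thm}

We use three standard facts about group schemes over a field. An inclusion of Hopf algebras is faithfully flat \cite[14.1]{Wa}. A homomorphism with trivial kernel is a closed immersion \cite[15.3]{Wa}. In characteristic zero a finite group scheme is \'etale \cite[11.4]{Wa}, so its representations are semisimple by Maschke's theorem.

\begin{proof}
Put $A=R[G]$.

(1) Let $B=R[H]$, so that $B\subset A\subset B[1/\pi]$. By hypothesis $A=B+\pi A$. Iterating, we see that $B\to A/\pi^mA$ is surjective for all $m$, and that so is $\widehat B\to\widehat A$. Thus $\widehat G$ is a flat closed formal subgroup of $\widehat H$, with $J_m=B\cap\pi^mA$. The modules $\pi^{-m}J_m=A\cap\pi^{-m}B$ have union $A$, as required.

(2) Any finite subset of $A$ lies in a finite subrepresentation $V$, hence in the image of $R[\mathbf{GL}(V)]\to A$, which is a finitely generated Hopf subalgebra. The same is true of $k[G]$. Fix a finitely generated Hopf subalgebra $B\subset A$ with $B[1/\pi]=K[G]$, and let $\overline B$ be its image in $k[G]$.

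The subrepresentations $A_i=A\cap\pi^{-i}B$, $i\ge0$, exhaust $A$. We have $A_0=B$, and for $i\ge1$ multiplication by $\pi^i$ embeds $A_i/A_{i-1}$ in $B/\pi B$. Let $M_i$ be the image of $A_i$ in $k[G]$, and put $M_{-1}=0$. Each $M_i/M_{i-1}$ is then a subquotient of the representation $B/\pi B$ of $G_k$. Consequently,
\begin{equation}\label{graded}
\text{the matrix coefficients of $M_i/M_{i-1}$ lie in $\overline B$.}
\end{equation}

Algebraically independent elements of $k[G]$ lift to algebraically independent elements of $K[G]$, because a relation over $K$ can be scaled to have a non-zero reduction. So finitely generated subalgebras of $k[G]$ have dimension at most $\dim G_K$. Among the finitely generated Hopf subalgebras containing $\overline B$, choose one, $k[Q]$, of maximal dimension.

Let $k[Q']\subset k[G]$ be any finitely generated Hopf subalgebra containing $k[Q]$. The morphism $Q'\to Q$ is faithfully flat and $\dim Q'=\dim Q$, so its kernel $F$ is finite. The action of $F$ on $k[Q']$ by right translations preserves the exhaustive filtration $k[Q']\cap M_i$. It is trivial on the successive quotients, by \eqref{graded} and the inclusion $\overline B\subset k[Q]$. By semisimplicity it is trivial on $k[Q']$. Hence $F$ is trivial and $k[Q']=k[Q]$. As $k[G]$ is the union of the $k[Q']$, we have $k[G]=k[Q]$.

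To obtain $H$, enlarge $B$ to a finitely generated Hopf subalgebra of $A$ containing lifts of generators of $k[G]$, and take its spectrum.
\end{proof}

\begin{rmk}
The choice of a quotient of maximal dimension comes from \cite[Section 3]{HdS}. Property \eqref{graded} replaces the description, used there, of the kernel of a Neron blowup on the special fibre; compare \cite[Theorem 1.5]{WW}.
\end{rmk}

\begin{rmk}
In \cite[Theorem 3.1]{HdS} the result is worded in terms of a standard sequence $\cdots\to G_1\to G_0$ with limit $G$ \cite[Theorem 2.11]{DHdS}, and of the images $B_n$ of $G_k$ in $G_n\ot k$. The algebras $k[B_n]$ form an increasing chain with union $k[G]$. If the chain is constant, then Theorem \ref{ubiquity}(1) applies to $G\to G_0$. In residue characteristic zero, Theorem \ref{ubiquity}(2) shows that the chain is constant from some $n_0$ on, so that $G$ is the blowup of a formal subgroup of $\widehat G_{n_0}$. This recovers that wording in full.
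\end{rmk}

\end{document}
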